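\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}

\title{Strongly compactifiable and strongly Polishable classes:
an elementary proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of metrizable compacta is strongly compactifiable exactly when its
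homeomorphism types are those of a closed, or equivalently $F_\sigma$, family
in the hyperspace of the Hilbert cube. Strong Polishability corresponds in
the same way to $G_\delta$, or equivalently analytic, families. We give a
short proof of this characterization, including its refinement to
zero-dimensional disjoint families. The hardest step, from $F_\sigma$ to
closed, previously relied on the theory of Z-sets. We obtain it from the
Tietze extension theorem and a finite subcover.

\medskip\noindent
\emph{Classification:} 54B20, 54H05, 54E45, 54F15.

\noindent
\emph{Keywords:} Strongly compactifiable class, strongly Polishable class,
hyperspace, Hilbert cube, countable union.
\end{abstract}

\section{Introduction}

Let $\C$ and $\D$ be classes of topological spaces. They are called
\emph{equivalent}, in symbols $\C \cong \D$, when the same homeomorphism
types occur in both. Up to this equivalence, one may try to present a class
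of metrizable compacta either as the fibers of a single map or as a subset of
the hyperspace $\K(Q)$ of the Hilbert cube $Q = [0,1]^\omega$.

Barto\v{s}, Bobok, van Mill, Pyrih, and Vejnar~\cite{BBMPV} used
presentations of the first kind to define \emph{strongly compactifiable} and
\emph{strongly Polishable} classes. Their main result translates these
notions into presentations of the second kind. Strong compactifiability
corresponds to closed families and also to $F_\sigma$ families, while strong
Polishability corresponds to $G_\delta$ families and also to analytic
families. The closed, $G_\delta$, and analytic conditions are proved in
\cite[Theorems~3.13 and~3.14]{BBMPV}. The $F_\sigma$ condition is stated in
that paper, but its proof is left to a companion paper of Barto\v{s}
\cite[Theorem~3.6]{Bartos}. That proof, the only one we know of, builds on an
analysis of the open subsets of $\K(Q)$ up to the equivalence, and through it
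on the Mapping Replacement Theorem and the homeomorphism extension theorem
for Z-sets. Here we prove the whole characterization from textbook facts,
using no result of \cite{BBMPV} or \cite{Bartos}.

In Section~\ref{sec:hyperspaces} we recall the definitions and show how to
make a parametrized family disjoint and closed at the same time
(Lemma~\ref{disjoint}).

In Section~\ref{sec:unions} we turn a $\sigma$-compact family into a compact
one (Proposition~\ref{compact}). We follow the plan of Barto\v{s}, which is
to move the compact pieces of the family ever closer to finitely many of its
members, chosen by counting components. The simplification is that we move
them by \emph{arbitrary continuous maps}. Such maps are easy to write down,
and they extend to $Q$ by the Tietze theorem. A map chosen for one compactum
then works for all nearby compacta, so finitely many maps serve a whole
compact family. Injectivity is restored only at the end, by the familiar
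device of passing to a flattened graph. Thus we need neither Z-sets nor any
description of open families.

In Section~\ref{sec:characterizations} we prove both parts of the
characterization (Theorems~\ref{main-compact} and~\ref{main-Polish}) by one
cycle of four implications. The passages between maps and families are those
of \cite{BBMPV}, and the continuity of the fiber map goes back to Michael
\cite[5.10]{Michael}. However, we pass from a family to a map only after the
family has been made Polish and placed in $\K(Q)$. This removes the need for
pullbacks of compositions and for the lemmas on the properties they preserve.

\section{Compositions and hyperspaces}\label{sec:hyperspaces}

This section fixes the terminology, which comes from \cite{BBMPV}, and lists
the standard results that we use.

\begin{definition}
A \emph{composition} of a class $\C$ is a continuous map $q\colon A \to B$
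with $\{q^{-1}(b) : b \in B\} \cong \C$. It is \emph{strong} if $q$ is both
open and closed and at most one fiber is empty. The class $\C$ is
\emph{strongly compactifiable} (resp.\ \emph{strongly Polishable}) if it has
a strong composition in which $A$ and $B$ are metrizable compacta (resp.\
Polish spaces).
\end{definition}

For a metrizable space $X$, let $\K(X)$ be the set of its compact subsets.
Its \emph{Vietoris topology} is generated by the sets
\[
  U^+ = \{K : K \subseteq U\}, \qquad U^- = \{K : K \cap U \neq \emptyset\}
  \qquad (U \subseteq X \text{ open}).
\]
If $X$ is a subspace of $Y$, then $\K(X)$ is a subspace of $\K(Y)$. The empty
set is an isolated point of $\K(X)$, and we write
$\K_*(X) = \K(X) \setminus \{\emptyset\}$. A family $\F \subseteq \K(X)$ is
\emph{disjoint} if its members are pairwise disjoint, and
\emph{zero-dimensional} if the subspace $\F$ has a base of clopen sets.

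We use the following facts about metrizable spaces $X$ and $Y$.
\begin{itemize}
\item The space $\K(X)$ is metrizable, and it is compact (resp.\ Polish) if
$X$ is. For every compatible metric on $X$, the Hausdorff metric $d_H$
induces the topology of $\K_*(X)$. The set $\{(x,K) : x \in K\}$ is closed in
$X \times \K(X)$. The maps $x \mapsto \{x\}$ and $(K,L) \mapsto K \times L$
are continuous, and so is $K \mapsto f[K]$ for every continuous
$f\colon X \to Y$ \cite[4.F]{Kechris}.

\item Every separable metrizable space embeds into $Q$. A subspace of a
Polish space is Polish if and only if it is $G_\delta$. Every nonempty
metrizable compactum (resp.\ analytic set) is a continuous image of
$2^\omega$ (resp.\ $\omega^\omega$)
\cite[4.14, 3.11, 4.18, 7.9]{Kechris}. Here a subset of a Polish space is
\emph{analytic} if it is a continuous image of a Polish space.

\item A continuous map from a closed subset of $X$ into $Q$ extends
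continuously to $X$, by the Tietze theorem applied in each coordinate. If $X$
is compact, then the projection $X \times Y \to Y$ is closed
\cite[2.1.8, 3.1.16]{Engelking}.
\end{itemize}

The disjoint copies in the next lemma also appear in the proofs of
\cite[Theorem~3.14]{BBMPV} and \cite[Theorem~1.3]{Bartos}, as the fibers of a
pullback. We check their properties directly.

\begin{lemma}\label{disjoint}
Let $X$, $Y$ be metrizable, let $B \subseteq Y$ be closed, and let
$\varphi\colon B \to \K_*(X)$ be continuous. Then
$\psi(b) := \varphi(b) \times \{b\}$ defines a closed embedding
$\psi\colon B \to \K(X \times Y)$ whose range is a disjoint family equivalent
to $\varphi[B]$.
\end{lemma}

\begin{proof}
The map $\psi$ is continuous and injective, and its range is clearly disjoint
and equivalent to $\varphi[B]$. To see that $\psi$ is closed, let
$C \subseteq B$ be closed and let $\psi(b_k) \to K$ with $b_k \in C$. Since
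$\emptyset$ is isolated, there is a point $(x,b) \in K$. For every open
$V \ni b$ we have $K \in (X \times V)^-$, and so $b_k \in V$ for all large
$k$. Hence $b_k \to b$, which gives $b \in C$ and $K = \psi(b)$.
\end{proof}

\section{Countable unions of compact families}\label{sec:unions}

In this section we show that every $\sigma$-compact family in $\K_*(Q)$ is
equivalent to a compact one. If the family contains a singleton, it suffices
to scale its $k$-th compact piece by $1/k$ and to add the limit $\{0\}$. In
general, finitely many members of the family will take the place of this
limit.

We equip $Q$ with the metric
$d(x,y) = \sum_{i \in \omega} 2^{-i-1}|x_i - y_i| \leq 1$, and $Q \times Q$
with the sum of the metrics of its factors.

\begin{notation}
For $K, L \in \K_*(Q)$ we write $K \preceq L$ if for every $\varepsilon > 0$
there is a continuous map $f\colon L \to Q$ with
$d_H(f[L],K) < \varepsilon$. We let $m(K), n(K) \in \omega \cup \{\infty\}$
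count the components of $K$ and the nondegenerate components of $K$,
respectively.
\end{notation}

The use of $m$ and $n$ is due to Barto\v{s} \cite[Section~2]{Bartos}. The
next lemma is a weak form of \cite[Proposition~2.16]{Bartos}, with continuous
images in place of homeomorphic copies.

\begin{lemma}\label{images}
Let $K, L \in \K_*(Q)$. If $m(L) = \infty$, or if $m(K) \leq m(L)$ and
$n(K) \leq n(L)$, then $K \preceq L$.
\end{lemma}

\begin{proof}
Let $\varepsilon > 0$. If $m(L) = \infty$, then every finite clopen partition
of $L$ has a disconnected piece, which can be split further. So $L$ maps
continuously onto every nonempty finite set, in particular onto a finite
$\varepsilon$-net of $K$.

Otherwise, list the components $K_1, \dots, K_{m(K)}$ of $K$ and
$L_1, \dots, L_{m(L)}$ of $L$, in both cases with the nondegenerate ones
first. The sets $L_i$ are clopen in $L$, so we may define $f$ on each of them
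separately.

Let $i \leq n(K)$. Since $K_i$ is connected, any two of its points are joined
by a finite sequence in $K_i$ with steps shorter than $\varepsilon$. By
concatenation, one such sequence visits all points of a finite
$\varepsilon$-net of $K_i$. Joining its consecutive terms by segments gives a
path $[0,1] \to Q$ whose image $P_i$ satisfies $d_H(P_i,K_i) < \varepsilon$.
The continuum $L_i$ is nondegenerate, so the normalized distance from one of
its points maps it onto $[0,1]$. We let $f$ map $L_i$ onto $P_i$ by composing
these two maps.

For $n(K) < i \leq m(K)$ we send $L_i$ to the only point of $K_i$, and for
$i > m(K)$ we send $L_i$ to any point of $K$. Then
$d_H(f[L],K) < \varepsilon$.
\end{proof}

The following argument is the two-variable case of Dickson's lemma. The
corresponding finiteness of the set of minimal types is noted in
\cite[Section~2]{Bartos}.

\begin{lemma}\label{finite}
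Every nonempty family $\F \subseteq \K_*(Q)$ has a finite subfamily $\E$ such
that for every $L \in \F$ there is $E \in \E$ with $E \preceq L$.
\end{lemma}

\begin{proof}
Choose $K \in \F$ minimizing $m$. If $m(K) = \infty$, then $\E := \{K\}$
works by Lemma~\ref{images}. Otherwise $n(K)$ is finite. For each $j < n(K)$
such that $\{L \in \F : n(L) = j\}$ is nonempty, choose a member $E_j$ of
this set minimizing $m$. Let $\E$ consist of $K$ and the sets $E_j$. For
$L \in \F$, Lemma~\ref{images} gives $K \preceq L$ if $n(L) \geq n(K)$, and
$E_{n(L)} \preceq L$ if $n(L) < n(K)$.
\end{proof}

\begin{proposition}\label{compact}
Every $\sigma$-compact family $\F \subseteq \K_*(Q)$ is equivalent to a
compact family in $\K_*(Q)$.
\end{proposition}

\begin{proof}
We may assume that $\F \neq \emptyset$. Write $\F = \bigcup_{k \geq 1} \F_k$
with each $\F_k$ compact, and take $\E \subseteq \F$ from Lemma~\ref{finite}.
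Every continuous map $f\colon Q \to Q$ gives a continuous function
\[
  \delta_f(L) := \min_{E \in \E} d_H(f[L],E), \qquad L \in \K_*(Q).
\]

Fix $k \geq 1$. By the choice of $\E$ and the Tietze theorem, the open sets
$\{L : \delta_f(L) < 1/k\}$ cover $\F_k$. Let $S_k$ be a finite set of maps
$f$ giving a subcover. For $f \in S_k$ we consider the embedding
\[
  e_{f,k}\colon Q \to Q \times Q, \qquad e_{f,k}(x) := (f(x),\, x/k),
\]
and we put
\[
  \G_k := \bigcup_{f \in S_k}
  \bigl\{ e_{f,k}[L] : L \in \F_k,\ \delta_f(L) \leq 1/k \bigr\}.
\]
Then $\G_k \cong \F_k$. The family $\G_k$ is compact, being a finite union of
continuous images of closed subsets of $\F_k$. Since
$d_H(e_{f,k}[L],\, f[L] \times \{0\}) \leq 1/k$, every member of $\G_k$ is
within $2/k$ of a member of the finite family
$\G_0 := \{E \times \{0\} : E \in \E\}$.

Thus every neighborhood of $\G_0$ contains all but finitely many of the
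compact families $\G_k$, and so $\G := \bigcup_{k \geq 0} \G_k$ is a compact
subset of $\K_*(Q \times Q)$. We have $\G \cong \E \cup \F = \F$, and
$Q \times Q$ is homeomorphic to $Q$.
\end{proof}

\section{Characterizations}\label{sec:characterizations}

We can now prove the main result. The two theorems below contain all
conditions of \cite[Theorems~3.13 and~3.14]{BBMPV} together with the
$F_\sigma$ condition of \cite[Theorem~3.6]{Bartos}.

\begin{theorem}\label{main-compact}
For every class $\C$ of topological spaces, these statements are equivalent.
\begin{enumerate}
\item $\C$ is strongly compactifiable.
\item $\C$ is equivalent to an $F_\sigma$ family in $\K(X)$ for some
metrizable compactum $X$.
\item $\C$ is equivalent to a compact zero-dimensional disjoint family in
$\K((0,1)^\omega)$.
\item $\C$ is equivalent to a closed zero-dimensional disjoint family in
$\K(Q)$.
\item $\C$ is equivalent to a closed family in $\K(X)$ for some metrizable
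compactum $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-Polish}
For every class $\C$ of topological spaces, these statements are equivalent.
\begin{enumerate}
\item $\C$ is strongly Polishable and its members are compact.
\item $\C$ is equivalent to an analytic family in $\K(X)$ for some Polish
space $X$.
\item $\C$ is equivalent to a closed zero-dimensional disjoint family in
$\K((0,1)^\omega)$.
\item $\C$ is equivalent to a $G_\delta$ zero-dimensional disjoint family in
$\K(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main-compact} and~\ref{main-Polish}]
In the first theorem, (iv)$\Rightarrow$(v)$\Rightarrow$(ii) is trivial. We
prove the equivalence of (i)--(iv) in both theorems at once, with ``resp.''
referring to the second.

(i)$\Rightarrow$(ii). Let $q\colon A \to B$ be a witnessing strong
composition. Its fibers are compact, so $\varphi(b) := q^{-1}(b)$ defines a
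map $\varphi\colon B \to \K(A)$. For every open $U \subseteq A$, the sets
\[
  \varphi^{-1}[U^-] = q[U]
  \quad\text{and}\quad
  \varphi^{-1}[U^+] = B \setminus q[A \setminus U]
\]
are open. Hence $\varphi$ is continuous, and $\varphi[B] \cong \C$ is compact
(resp.\ analytic).

(ii)$\Rightarrow$(iii). Embedding $X$ into $Q$, we obtain a $\sigma$-compact
(resp.\ analytic) family $\F \subseteq \K(Q)$ equivalent to $\C$. The
isolated point $\emptyset$ can be removed now and put back at the end, and
the empty family satisfies (iii). So we may assume that
$\emptyset \neq \F \subseteq \K_*(Q)$. In the $\sigma$-compact case we may
also assume that $\F$ is compact, by Proposition~\ref{compact}.

There is now a continuous surjection $\varphi\colon B \to \F$, where
$B = 2^\omega$ (resp.\ $B = \omega^\omega$). Both $Q$ and $B$ are closed
subspaces of $\mathbb{R}^\omega$. By Lemma~\ref{disjoint}, the family
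\[
  \{\varphi(b) \times \{b\} : b \in B\}
  \subseteq \K(\mathbb{R}^\omega \times \mathbb{R}^\omega)
\]
is closed, disjoint, equivalent to $\C$, and homeomorphic to $B$. In
particular it is zero-dimensional, and it is compact if $B = 2^\omega$. This
proves (iii), since $\mathbb{R}^\omega \times \mathbb{R}^\omega$ is
homeomorphic to $(0,1)^\omega$.

(iii)$\Rightarrow$(iv). The given family is a compact (resp.\ Polish)
subspace of $\K((0,1)^\omega) \subseteq \K(Q)$. Therefore it is closed
(resp.\ $G_\delta$) in $\K(Q)$.

(iv)$\Rightarrow$(i). The given family $\F \subseteq \K(Q)$ is a metrizable
compactum (resp.\ a Polish space), and hence so is the closed subset
$A := \{(x,K) : x \in K \in \F\}$ of $Q \times \F$. Let $q\colon A \to \F$ be
the projection. Its fiber over $K$ is $K \times \{K\}$, so $q$ is a
composition of $\C$ with at most one empty fiber. It is closed because $Q$ is
compact and $A$ is closed. It is open because
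$q[A \cap (U \times \V)] = U^- \cap \V$ for all open $U \subseteq Q$ and
$\V \subseteq \F$.
\end{proof}

Countable unions of $F_\sigma$ (resp.\ analytic) subsets of $\K(Q)$ are again
$F_\sigma$ (resp.\ analytic), so we also recover the strong cases of
\cite[Proposition~4.1]{BBMPV} for classes of compacta.

\begin{corollary}
A union of countably many strongly compactifiable (resp.\ strongly
Polishable) classes of compacta is strongly compactifiable (resp.\ strongly
Polishable).
\end{corollary}

\end{document}
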